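\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Pad\'e approximation and multiplicities of the Markov numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

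\begin{abstract}
Frobenius' uniqueness conjecture predicts that each Markov number $m$ is the largest entry of only one positive integer solution of $x^2+y^2+z^2=3xyz$, up to order. The best upper bound so far for the number of such solutions is $O((\log\log m)^2)$, due to Doan, Li and Nguyen.

We show that this number is $O((\log\log m)^{4/3})$ for every $m$. The proof turns repetitions of a Markov number into linear relations between values of power series in two variables. It then excludes most such relations by Pad\'e approximation in the ring of trace functions of the once-punctured torus.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a new upper bound on the number of times that a Markov number can be repeated.

\begin{definition}
A \emph{Markov triple} is a solution of $x^2+y^2+z^2=3xyz$ in positive integers, and its entries are \emph{Markov numbers}. The \emph{multiplicity} $\mult(m)$ of a Markov number $m$ is the number of Markov triples with $x\le y\le z=m$.
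\end{definition}

Up to order, each Markov triple other than $(1,1,1)$ and $(1,1,2)$ is reached exactly once from $(1,5,2)$ by the moves that send $(x,y,z)$ to $(x,3xy-z,y)$ and to $(y,3yz-x,z)$. The reduced fractions between $0$ and $1$ form a binary tree of the same shape, the Farey tree, in which a new entry is the mediant of its two neighbors. Matching $(1,5,2)$ with $(\frac01,\frac12,\frac11)$ assigns a Markov number $m_{p/q}$ to every reduced fraction $p/q\in[0,1]$, and
\[
\mult(m)=\#\{p/q\in[0,1] : m_{p/q}=m\}.
\]
See \cite{A,Re} for this background. The central problem of the subject dates from 1913 \cite{F}.

\begin{conjecture}[Uniqueness Conjecture]\label{conj}
Every Markov number has multiplicity one.
\end{conjecture}

\begin{example}
The smallest Markov numbers and their labels are as follows.
\[
\begin{array}{c|ccccccccccc}
p/q&0/1&1/1&1/2&1/3&2/3&1/4&1/5&3/4&2/5&1/6&3/5\\ \hline
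m_{p/q}&1&2&5&13&29&34&89&169&194&233&433
\end{array}
\]
Conjecture \ref{conj} says that sorting the fractions in this way never produces a tie.
\end{example}

The conjecture is known when $m$ or $3m\pm2$ has a special factorization, for instance when $m$ is a prime power \cite{Ba,S,Bu}. A computer verification for $m\le10^{500000}$ is reported in \cite{TZ}. Another line of work compares labels in special relative position. Rabideau and Schiffler \cite{RS} proved Aigner's conjecture that $m_{p/q}$ increases with $q$ when $p$ is fixed. His fixed denominator and fixed sum conjectures were proved in \cite{LPTV,LLRS,M}, and Gaster \cite{G} determined the slopes along which such monotonicity holds.

For an arbitrary Markov number, it is not even known that the multiplicity is bounded. Monotonicity gives $\mult(m)=O(\log m)$. McShane and Rivin \cite{MR1,MR2} showed that the points $(q,p)$ with $m_{p/q}=m$ lie on a strictly convex curve of diameter about $\log m$, so Jarn\'ik's theorem on lattice points gives $O((\log m)^{2/3})$. Recently Doan, Li and Nguyen \cite{DLN} proved
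\[
\mult(m)=O\big((\log\log 3m)^2\big),
\]
which has been the best available bound, see \cite{GMS}. Their argument uses convex geometry and applies to every once-punctured hyperbolic torus. In essence, the curve is straight at the scale of the lattice except at its corners in the directions $p/q$ with $q=O(\log\log m)$, and the exponent $2$ comes from counting these corners.

Our main result goes below the number of corners.

\begin{thm}\label{mainthm}
There is an absolute constant $C$ such that every Markov number $m$ satisfies
\[
\mult(m)\le C\,(\log\log 3m)^{4/3}.
\]
\end{thm}

\begin{remark}
Equivalently, the modular torus has $O((\log L)^{4/3})$ simple closed geodesics of any given length $L\ge2$. In terms of the ordering studied in \cite{RS}, a fraction of denominator $q\ge 2$ is tied with $O((\log q)^{4/3})$ others. Conjecture \ref{conj} and the boundedness of $\mult(m)$ remain open.
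\end{remark}

The proof uses the fact that Markov numbers are integers, through a method from transcendence theory. It has the following steps.

Fix two neighboring fractions. The Markov numbers with labels between them can be expanded as series in two variables. Continuing the Markov recursion \emph{outside} the interval gives further series, whose values are also integers. Proposition \ref{prop basis} shows that, together, they supply one integer-valued series for each monomial of positive degree. This is the situation of the polynomials among Laurent series in one variable, and it makes Pad\'e approximation possible.

Theorem \ref{thm logs} is the resulting linear independence statement for values of logarithms of integer power series. Its proof follows the pattern of the theory of $G$-functions \cite{Bo,CC}. However, we have no differential equation for our series, so the usual zero estimate is replaced by an argument with the primes in their denominators.

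Theorem \ref{thm five} applies this to five labels with the same Markov number. It says that the smallest Farey interval containing them either has small denominators or lies very near a fraction with small denominator. Counting such intervals gives Theorem \ref{thm lattice}, and with it Theorem \ref{mainthm}.

Section \ref{sect basic} collects the facts about traces and series that we need. Section \ref{sect logs} proves the theorem on logarithms, and Section \ref{sect Markov} relates it to Markov numbers. The count is carried out in Section \ref{sect proof}.

\section{Basic properties of traces and series}\label{sect basic}

We write $|u|$ for the Euclidean length of a vector. The constants implied by $O$, $\ll$ and $\asymp$ are absolute unless we say otherwise.

\subsection{Traces}
Let $(a,b)$ be a basis of $\ZZ^2$, and let $X,Y,Z$ be elements of a commutative ring with
\begin{equation}\label{eq Fricke}
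X^2+Y^2+Z^2=XYZ.
\end{equation}
Starting from $\tau_a=X$, $\tau_b=Y$ and $\tau_{a+b}=Z$, the rule
\begin{equation}\label{eq sum}
\tau_{u+w}+\tau_{u-w}=\tau_u\tau_w\qquad(\det(u,w)=\pm1)
\end{equation}
defines an element $\tau_u=\tau_{-u}$ of $\ZZ[X,Y,Z]$ for each primitive vector $u$. The triples $(\tau_u,\tau_w,\tau_{u\pm w})$ again satisfy \eqref{eq Fricke}, and
\begin{equation}\label{eq product}
\tau_{u+w}\tau_{u-w}=\tau_u^2+\tau_w^2 .
\end{equation}
For $k\ge2$ we put $\tau_{ku}=T_k(\tau_u)$, where $T_k$ is the monic integer polynomial with $T_k(s+s^{-1})=s^k+s^{-k}$. We also put $\tau_0=1$.

Suppose that $M_a,M_b$ are $2\times2$ matrices of determinant $1$ with $\tr M_a=X$, $\tr M_b=Y$ and $\tr M_aM_b=Z$. Then for $(x,y)\ne(0,0)$, the element $\tau_{xa+yb}$ is the trace of a product of $|x|$ factors $M_a^{\pm1}$ and $|y|$ factors $M_b^{\pm1}$, namely a power of a Christoffel word. See \cite{Co,A,Re}.

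For primitive $u$, let $t(u)$ denote the integer obtained from the initial values $t(1,0)=t(0,1)=3$ and $t(1,1)=6$. Then $t(u)\ge3$, and
\[
t(q,p)=3m_{p/q}\qquad(0\le p\le q).
\]
Define $\lambda(u)>1$ by $\lambda(u)+\lambda(u)^{-1}=t(u)$, and put $h(u)=\log\lambda(u)$. This is half the length of the simple closed geodesic of class $u$ on the modular torus.

\begin{prop}[McShane--Rivin \cite{MR1,MR2}]\label{prop norm}
The function $h$ extends to a norm on $\RR^2$ whose unit ball is strictly convex.
\end{prop}

In particular, $h(u)\asymp|u|$, and three distinct lattice points of the same norm are never collinear.

\begin{definition}
The cone spanned by $(1,0)$ and $(1,1)$ is a \emph{Farey cone}. If the cone spanned by $u$ and $w$ is a Farey cone, then so are its two \emph{children}, spanned by $u,u+w$ and by $u+w,w$. All cones are closed, and we denote them by their pair of generators.
\end{definition}

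The middle entry of a triple in the Markov tree is its largest entry. Hence, for a Farey cone $(u,w)$, the number $t(u+w)$ is the larger root of $T^2-t(u)t(w)T+t(u)^2+t(w)^2$.

\subsection{Series attached to a Farey cone}
From now until the end of Section \ref{sect Markov} we fix a Farey cone $(a,b)$. We name its generators so that $h_a=h(a)$ is at most $h_b=h(b)$, and we put
\begin{equation}\label{eq parameters}
\eps=\frac{h_a}{h_b},\qquad \sigma=9+5\log\frac1\eps,\qquad \eta=\frac{\sigma}{h_b}.
\end{equation}
The reader may think of $\eps$ and $\sigma$ as constants and of $\eta$ as small. We often use that $\eta D\ge\sigma\ge9$ when $D\ge h_b$.

For $u=xa+yb\in\ZZ^2$ let
\[
\ell(u)=xh_a+yh_b,\qquad \omega(u)=\eps x+\sigma y .
\]
We order $\ZZ^2$ by the value of $\ell$, breaking ties by the value of $y$. This total order $\prec$ is compatible with addition. For $D\ge0$ we define a quadrant and a box by
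\[
\cK_D=\{u: xh_a\le D,\ yh_b\le D\},\qquad \cB_D=\{u: |x|h_a\le D,\ |y|h_b\le D\}.
\]

Let $\alpha,\beta$ be variables, and write $z^u=\alpha^x\beta^y$, $A=\alpha^{-2}$ and $B=\beta^{-2}$. Let $\cS$ be the ring of formal sums $G=\sum g_uz^u$ with $g_u\in\QQ$ that are supported in some $\cK_D$. Only finitely many points of $\cK_D$ have $\ell(u)$ above a given bound. So every $G\ne0$ has a \emph{leading term} $g_uz^u$ with respect to $\prec$, and we put $\deg G=\ell(u)$ and $\deg0=-\infty$. Leading terms are multiplicative, so $\cS$ is a domain. The norm
\[
\|G\|=\sum_u|g_u|\,e^{\omega(u)}\in[0,\infty]
\]
is submultiplicative.

\begin{lem}\label{lem estimates}
Let $G\in\cS$ be supported in $\cK_D$.

\textup{(a)} We have $|g_u|\le\|G\|\,e^{\eta(D-\ell(u))}$ for all $u$.

\textup{(b)} If $\eta\le1$ and $\deg G\le s$, then $\sum_u|g_u|e^{\ell(u)}\le\|G\|\,e^{\eta D+(1-\eta)s}$.
\end{lem}

\begin{proof}
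For $u\in\cK_D$ we have $h_b\big(\omega(u)-\eta(\ell(u)-D)\big)=\sigma D-(\sigma-1)xh_a\ge0$. Both parts follow from this inequality.
\end{proof}

Thus, if $\eta\le1$, the substitution $\alpha=\lambda(a)$, $\beta=\lambda(b)$ defines a ring homomorphism
\[
\ev(G)=\sum_ug_ue^{\ell(u)}
\]
from the series of finite norm to $\RR$. If $G$ is supported in $\cK_0$, then $|\ev(G)|\le\|G\|$.

Next we solve \eqref{eq Fricke} in $\cS$. The map
\begin{equation}\label{eq iteration}
\xi\longmapsto\frac{-4UV(1+\xi)^2}{(1-U+\xi)(1-V+\xi)(1-UV+\xi)}
\end{equation}
is a contraction of the ideal $(U,V)$ of $\ZZ[[U,V]]$ in the $(U,V)$-adic topology. Let $\psi(U,V)-1$ be its fixed point. Then
\begin{equation}\label{eq psi}
(\psi-1)(\psi-U)(\psi-V)(\psi-UV)=-4UV\psi^2,
\end{equation}
and $(\psi-1)/UV$ is an integer power series with constant term $-4$.

\begin{lem}\label{lem psi}
Let $\Lambda_1,\Lambda_2$ be units of $\cS$ of finite norm. Suppose that $U=\Lambda_1^{-2}$ and $V=\Lambda_2^{-2}$ lie in the ideal $(A,B)$ of $\ZZ[[A,B]]$, that $\|U\|,\|V\|\le e^{-2\eps}$, and that $\|UV\|\le e^{-\sigma}$. Put $\Lambda_3=\Lambda_1\Lambda_2\,\psi(U,V)$.

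\textup{(a)} We have $\|\psi(U,V)-1\|\le512\,\eps^{-3}\|UV\|\le\eps/4$.

\textup{(b)} The three elements $\Lambda_i+\Lambda_i^{-1}$ satisfy \eqref{eq Fricke}.

\textup{(c)} If $\eta\le1$, and if $\ev(\Lambda_1)=\lambda(u)$ and $\ev(\Lambda_2)=\lambda(w)$ for a Farey cone $(u,w)$, then $\ev(\Lambda_3)=\lambda(u+w)$.
\end{lem}

\begin{proof}
(a) We have $e^{-2\eps}\le1-\eps/2$. If $\|\xi\|\le\eps/4$, then each of the three factors in the denominator of \eqref{eq iteration} has an inverse of norm at most $4/\eps$. So the image of $\xi$ has norm at most $512\eps^{-3}\|UV\|$, which is at most $\eps/4$ by the choice of $\sigma$. The iterates of $0$ converge coefficientwise to $\psi-1$, so the bound passes to the limit.

(b) Call the three elements $X,Y,Z$. Expanding the product shows that
\[
X^2+Y^2+Z^2-XYZ-4=\Big(Z-\Lambda_1\Lambda_2-\frac1{\Lambda_1\Lambda_2}\Big)\Big(Z-\frac{\Lambda_1}{\Lambda_2}-\frac{\Lambda_2}{\Lambda_1}\Big).
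\]
Since $Z-s-s^{-1}=(\Lambda_3-s)(\Lambda_3-s^{-1})/\Lambda_3$, the right side is the left side of \eqref{eq psi} divided by $UV\psi^2$. Hence it equals $-4$.

(c) We have $t\le1.15\lambda$ on primitive vectors, because $t\ge3$. By (a),
\[
\ev(\Lambda_3)\ge\tfrac34\lambda(u)\lambda(w)>\tfrac12t(u)t(w).
\]
By (b), the number $\ev(\Lambda_3)+\ev(\Lambda_3)^{-1}$ is therefore the larger root of the quadratic $T^2-t(u)t(w)T+t(u)^2+t(w)^2$. This root is $t(u+w)$.
\end{proof}

From now on we let
\[
X=\alpha+\alpha^{-1},\qquad Y=\beta+\beta^{-1},\qquad Z=\gamma+\gamma^{-1},\qquad\text{where }\gamma=\alpha\beta\,\psi(A,B).
\]
These series satisfy \eqref{eq Fricke}, so they determine series $\tau_u$ for all $u\in\ZZ^2$. Let $\cT=\ZZ[X,Y,Z]\subset\cS$. The elements of $\cT$ have integer coefficients and finite norm.

\begin{example}
We have $\tau_{b-a}=XY-Z=\beta\alpha^{-1}+\alpha\beta^{-1}+4\alpha^{-1}\beta^{-1}+\cdots$. The term $\alpha\beta$ has cancelled, and the new leading monomial is not that of any product $X^iY^j$.
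\end{example}

The basis in part (b) below is the familiar basis of curves on a surface, compare \cite{FG,MSW}. We include the short proof.

\begin{prop}\label{prop basis}
\textup{(a)} If $u\succeq0$, the leading term of $\tau_u$ is $z^u$.

\textup{(b)} The $\tau_u$ with $u\succeq0$ form a $\ZZ$-basis of $\cT$. In particular, every nonzero element of $\cT$ has degree at least $0$.

\textup{(c)} If $D\ge h_b$ and $u\in\cB_D$, then $\tau_u$ is supported in $\cK_D$ and $\|\tau_u\|\le e^{4\eta D}$.

\textup{(d)} If $\eta\le1$, then $\ev(\tau_u)=t(u)$ for primitive $u$, and $\ev(\cT)\subset\ZZ$.
\end{prop}

\begin{proof}
(a) The claim holds for $a$, $b$ and $a+b$. Suppose that it holds for a basis $u\succ w\succ0$ and for one of the vectors $u\pm w$. The right side of \eqref{eq product} has leading term $z^{2u}$, so the claim holds for the other one. Moving through the Farey tessellation in this way reaches all primitive vectors. The case of their multiples follows since $T_k$ is monic.

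(b) Linear independence follows from (a). Let $(u_1,u_2)$ be one of the pairs $(a,a+b)$, $(a+b,b)$, $(b,-a)$. Then $\tau_{u_1},\tau_{u_2}$ are two of the generators $X,Y,Z$, and $\tau_{u_1-u_2}$ is the third. Induction with \eqref{eq sum} shows, for $i,j\ge0$, that $\tau_{iu_1+ju_2}-\tau_{u_1}^i\tau_{u_2}^j$ is an integer polynomial in $X,Y,Z$ of total degree less than $i+j$. Moreover, \eqref{eq Fricke} lowers the total degree of any monomial involving all three generators. By induction on total degree, the $\tau_u$ span $\cT$.

(c) Put $\mu=(Z-Y\alpha^{-1})/(\alpha-\alpha^{-1})$ and
\[
M_a=\begin{pmatrix}\alpha&0\\0&\alpha^{-1}\end{pmatrix},\qquad
M_b=\begin{pmatrix}\mu&\beta\\(\mu(Y-\mu)-1)\beta^{-1}&Y-\mu\end{pmatrix}.
\]
These matrices have determinant $1$, and $M_a,M_b,M_aM_b$ have traces $X,Y,Z$. We have $\mu/\beta\in\ZZ[[A,B]]$, and $\|\mu/\beta\|\le10/\eps$ by Lemma \ref{lem psi}(a). So the entries of $M_b^{\pm1}$ lie in $\beta\ZZ[[A,B]]$, and the norms in each row add up to at most $133\eps^{-2}e^\sigma\le e^{2\sigma}$. The entries of $M_a^{\pm1}$ lie in $\alpha\ZZ[[A,B]]$, with row sums at most $e^\eps$. Therefore
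\[
\tau_u\in\alpha^{|x|}\beta^{|y|}\ZZ[[A,B]]\qquad\text{and}\qquad\|\tau_u\|\le2e^{\eps|x|+2\sigma|y|}\le e^{4\eta D}.
\]

(d) By Lemma \ref{lem psi}(c), the values of $X,Y,Z$ are $t(a),t(b),t(a+b)$, and both families satisfy \eqref{eq sum}.
\end{proof}

\section{A theorem on logarithms of power series}\label{sect logs}

In this section we fix an integer $r\ge1$, and all constants may depend on $r$. They do not depend on the cone $(a,b)$. The letter $p$ denotes a prime.

\begin{definition}
A series $f\in\QQ[[A,B]]$ is \emph{admissible} if $\|f\|\le1$ and $f=\log g$ for some $g\in1+AB\,\ZZ[[A,B]]$.
\end{definition}

An admissible series has the following two properties.
\begin{enumerate}
\item[(L1)] The coefficient of $A^iB^k$ in $f$ vanishes unless $i,k\ge1$, and then it lies in $\frac1k\ZZ$.
\item[(L2)] The series $f(A,B)-\frac1pf(A^p,B^p)$ has $p$-integral coefficients.
\end{enumerate}
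The first holds because $\partial f/\partial B=g^{-1}\partial g/\partial B$ has integer coefficients. The second is the easy half of the Dieudonn\'e--Dwork lemma: the quotient $g(A,B)^p/g(A^p,B^p)$ is congruent to $1$ modulo $p$, so its logarithm is $p$ times a $p$-integral series.

Let $f_1,\dots,f_r$ be admissible, and let $c_j\in\ZZ$ be the coefficient of $AB$ in $f_j$.

\begin{thm}\label{thm logs}
There are constants $C_0$ and $0<\eta_0\le1/2$ with the following property. Suppose that $\eta\le\eta_0$ and $R\ge h_b$. Let $n_1,\dots,n_r$ be integers with $|n_j|\le e^R$ such that
\[
\sum_jn_j\ev(f_j)=0\qquad\text{and}\qquad\sum_jn_jc_j\ne0 .
\]
Then there is a primitive vector $u$ with
\[
h(u)\le S\quad\text{and}\quad|\det(a,u)|\le S,\qquad\text{where }S=C_0\,\sigma^{r+1}R/h_b .
\]
\end{thm}

The proof needs three lemmas. The first constructs simultaneous Pad\'e approximations to the $f_j$. Put $\kappa=1/(32r)$.

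\begin{lem}\label{lem Pade}
There is a constant $C_1$ such that, for every $D\ge h_b/\kappa$, there exist $Q,P_1,\dots,P_r\in\cT$ with $Q\ne0$ that are supported in $\cK_D$, have norm at most $e^{C_1\eta D}$, and satisfy
\[
\deg(Qf_j-P_j)<-\kappa D\qquad(1\le j\le r).
\]
\end{lem}

\begin{proof}
Let $N$ be the number of $w\in\cB_D$ with $w\succeq0$. Since $\cB_D$ is symmetric about the origin,
\[
\frac{D^2}{2h_ah_b}\le N\le\frac{9D^2}{h_ah_b}=\frac9\eps\Big(\frac D{h_b}\Big)^2\le e^{O(\eta D)}.
\]
We look for $Q$ and the $P_j$ among the integer combinations of the corresponding $\tau_w$. This gives $(r+1)N$ unknowns. For each $j$, the coefficient of $z^u$ in $Qf_j-P_j$ must vanish for all $u\in\cK_D$ with $\ell(u)\ge-\kappa D$.

If such a $u$ satisfies $u\succeq0$, then it lies in $\cB_D$. So there are exactly $N$ of these. The others satisfy $-\kappa D\le\ell(u)\le0$. For them $-(1+\kappa)D\le yh_b\le D$, so $y$ takes at most $3D/h_b$ values, and for each $y$ there are at most $2\kappa D/h_a$ values of $x$. Their number is thus at most $12\kappa N\le N/(2r)$. Altogether there are at most $(r+\frac12)N$ linear equations.

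By Lemma \ref{lem estimates}(a) and Proposition \ref{prop basis}(c), the coefficients of these equations have absolute value at most $e^{6\eta D}$. Only the terms $A^iB^k$ of $f_j$ with $k\le2D/h_b$ contribute to them. By (L1), they have a common denominator at most $\operatorname{lcm}(1,\dots,\lfloor2D/h_b\rfloor)\le e^{4D/h_b}\le e^{\eta D}$.

Siegel's lemma \cite[Lemma 2.9.1]{BG} states that $m$ homogeneous linear equations in $n>m$ unknowns, with integer coefficients of absolute value at most $H\ge1$, have a nonzero integer solution whose entries are at most $(nH)^{m/(n-m)}$ in absolute value. Here $m/(n-m)\le2r+1$. We obtain $Q,P_1,\dots,P_r$, not all zero, of norm $e^{O(\eta D)}$. If $Q$ were zero, then each $P_j$ would have negative degree, and so would be zero by Proposition \ref{prop basis}(b).
\end{proof}

The second lemma is a zero estimate. It says that a linear form in the $f_j$ can have very negative degree only for a special reason.

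\begin{lem}\label{lem zero}
For every $C_2>0$ there is a constant $M_0$ with the following property. Let $D\ge h_b$, and let $G_0,\dots,G_r\in\cT$ be supported in $\cK_D$ and have norm at most $e^{C_2\eta D}$. If
\[
E=G_0+\sum_{j=1}^rG_jf_j
\]
has degree less than $-M_0\sigma D$, then $\sum_{j=1}^rc_jG_j=0$.
\end{lem}

\begin{proof}
Write $f_j=\sum_wf_{j,w}z^{-2w}$, where $w=xa+yb$ runs over the vectors with $x,y\ge1$, and put $H_w=\sum_jf_{j,w}G_j$. Suppose for a contradiction that $H_{a+b}=\sum_jc_jG_j$ is nonzero.

Every nonzero $H_w$ satisfies $0\le\deg H_w\le2D$. The $H_w$ lie in a vector space of dimension at most $r$, so their leading exponents take at most $r$ values $u_1,\dots,u_s$. For each $i$, let $w_i$ be the $\prec$-smallest $w$ for which $H_w$ has leading exponent $u_i$. Let $\theta_i$ be the leading coefficient of $H_{w_i}$.

The $w_i$ are distinct. Hence the vectors $u_i-2pw_i$ are pairwise distinct for all but at most $r^2$ primes $p$. Let $p$ be any of the remaining primes with
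\begin{equation}\label{eq primes}
D/h_b\le p\le M_0\eta D/4 .
\end{equation}
Consider the series
\[
F_p=\sum_{j=1}^rG_j\,f_j(A^p,B^p)=\sum_wH_wz^{-2pw}.
\]
Exactly one summand on the right has the largest leading exponent. So the leading term of $F_p$ is $\theta_iz^{u_i-2pw_i}$ for some $i$. Comparing with the summand $w=a+b$ gives
\begin{equation}\label{eq top}
\ell(u_i)-2p\,\ell(w_i)\ge-2p\,\ell(a+b)\ge-4ph_b\ge-M_0\sigma D .
\end{equation}
The coefficient of $z^{u_i-2pw_i}$ in $E$ is therefore zero. By (L2), the series $E-\frac1pF_p$ has $p$-integral coefficients. Hence $\theta_i/p$ is $p$-integral.

From \eqref{eq top} and $\ell(u_i)\le2D\le2ph_b$ we also get $\ell(w_i)\le3h_b$. So the coordinate $y$ of $w_i$ is $1$ or $2$, and $2\theta_i$ is a nonzero integer by (L1). This integer is divisible by $p$. By Lemma \ref{lem estimates}(a) we have $|f_{j,w_i}|\le e^{6\sigma}$, and hence $|\theta_i|\le r\,e^{(C_2+7)\eta D}$.

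Thus all but $r^2$ of the primes in \eqref{eq primes} divide the product of the integers $2\theta_i$ with $\ell(w_i)\le3h_b$. Put $V=M_0\eta D/4$. Chebyshev's bounds for the product of the primes in an interval give, for large $M_0$,
\[
V/2-2\eta D-r^2\log V\le r\log(2r)+r(C_2+7)\eta D .
\]
Since $\eta D\ge9$, this is false when $M_0$ is large enough in terms of $r$ and $C_2$.
\end{proof}

The third lemma shows that an element of $\cT$ of small norm can have value zero only if two of its monomials have nearly the same size.

\begin{lem}\label{lem dominance}
Let $C_2>0$, $D\ge h_b$ and $\eta\le1/(2C_2+2)$. Let $\Delta\in\cT$ be nonzero, supported in $\cK_D$, and of norm at most $e^{C_2\eta D}$. If $\ev(\Delta)=0$, then there is a primitive vector $u\in\cB_{3D}$ with $h(u)\le(C_2+17)\eta D$.
\end{lem}

\begin{proof}
The series $\Delta$ has at least two terms. Let $u_1\succ u_2$ be its two largest exponents. The leading coefficient is a nonzero integer, and the value of the leading term cancels the value of the other terms. So Lemma \ref{lem estimates}(b) gives
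\[
0\le\ell(u_1)\le(C_2+1)\eta D+(1-\eta)\ell(u_2).
\]
This implies first that $\ell(u_2)\ge-D$, and then that $\ell(u_1)-\ell(u_2)\le(C_2+2)\eta D$. Any point of $\cK_D$ with $\ell\ge-D$ has $xh_a$ and $yh_b$ in $[-2D,D]$. Hence $u_1-u_2\in\cB_{3D}$.

Let $u\succ0$ be the primitive vector in the direction of $u_1-u_2$. Then $u\in\cB_{3D}$ and $0\le\ell(u)\le(C_2+2)\eta D$. By Proposition \ref{prop basis} and Lemma \ref{lem estimates}(b),
\[
e^{h(u)}\le t(u)=\ev(\tau_u)\le e^{12\eta D}e^{3\eta D+\ell(u)}\le e^{(C_2+17)\eta D}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm logs}]
Let $C_1$ be as in Lemma \ref{lem Pade}, put $C_2=C_1+r^2$, and let $M_0$ be as in Lemma \ref{lem zero}. Put $M=(4+2M_0)/\kappa$ and
\[
D_i=(M\sigma)^i\cdot\frac{2(r+1)R}{\kappa}\qquad(0\le i\le r+1).
\]
Let $s_i=(Q_i,P_{i,1},\dots,P_{i,r})\in\cT^{r+1}$ be the vector given by Lemma \ref{lem Pade} for $D=D_i$, and put $\rho_{i,j}=Q_if_j-P_{i,j}$.

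First we show that the values of all these vectors lie in one hyperplane. If $\eta_0$ is small enough, Lemma \ref{lem estimates}(b) gives
\[
|\ev(\rho_{i,j})|\le2\,e^{(C_1+1)\eta D_i-(1-\eta)\kappa D_i}\le e^{-\kappa D_i/2}\le e^{-(r+1)R}.
\]
Because $\sum_jn_j\ev(f_j)=0$, the integer $\sum_jn_j\ev(P_{i,j})$ equals $-\sum_jn_j\ev(\rho_{i,j})$. Its absolute value is at most $re^{-rR}<1$. Therefore
\begin{equation}\label{eq hyperplane}
\sum_jn_j\ev(P_{i,j})=0\qquad(0\le i\le r+1).
\end{equation}

Now we work over the fraction field of $\cT$. Let $k$ be the smallest index such that $s_k$ lies in the span of $s_0,\dots,s_{k-1}$. Then $1\le k\le r+1$, and the matrix $\mathbf{S}$ with rows $s_0,\dots,s_{k-1}$ has rank $k$. Put $D=D_0+\dots+D_{k-1}$, so that $D\le2D_{k-1}$. Every $k\times k$ minor of $\mathbf{S}$ lies in $\cT$, is supported in $\cK_D$, and has norm at most $k!\,e^{C_1\eta D}\le e^{C_2\eta D}$.

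We claim that $c=(0,c_1,\dots,c_r)$ lies in the row space of $\mathbf{S}$. By Cramer's rule, the kernel of $\mathbf{S}$ is spanned by vectors $(G_0,\dots,G_r)$ whose nonzero entries are $k\times k$ minors, up to sign. Such a vector is also orthogonal to $s_k$. Hence
\[
Q_k\Big(G_0+\sum_{j=1}^rG_jf_j\Big)=\sum_{j=1}^rG_j\,\rho_{k,j}.
\]
Since $\deg Q_k\ge0$, it follows that
\[
\deg\Big(G_0+\sum_{j=1}^rG_jf_j\Big)<2D-\kappa D_k\le-M_0\sigma D .
\]
Lemma \ref{lem zero} now shows that $c$ is orthogonal to $(G_0,\dots,G_r)$. So $c$ is orthogonal to the kernel of $\mathbf{S}$, which proves the claim.

Let $\Delta$ be a nonzero $k\times k$ minor of $\mathbf{S}$. By the claim and Cramer's rule,
\[
\Delta\,c=\Delta_0s_0+\dots+\Delta_{k-1}s_{k-1}\qquad\text{with }\Delta_i\in\cT .
\]
We apply $\ev$ and take the scalar product with $(0,n_1,\dots,n_r)$. By \eqref{eq hyperplane}, this gives $\ev(\Delta)\sum_jn_jc_j=0$, and so $\ev(\Delta)=0$.

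If $\eta_0\le1/(2C_2+2)$, then Lemma \ref{lem dominance} provides a primitive $u=xa+yb$ with $|\det(a,u)|=|y|\le3D/h_b$ and $h(u)\le(C_2+17)\sigma D/h_b$. The theorem follows because $D\le2D_r\ll\sigma^rR$.
\end{proof}

\section{Markov numbers}\label{sect Markov}

We now show that the norm $h$ is given by admissible series, and we apply Theorem \ref{thm logs} to points of equal norm.

\subsection{Expansion along the Farey tree}
The near additivity of $h$ along the tree goes back to Zagier \cite{Z}, and exact formulas for the defect appear in \cite{H,G,DLN}. We need a version for formal series, with control of the norms.

For each primitive vector $u$ in the cone $(a,b)$ we define a series $\Lambda_u$ as follows. Let $\Lambda_a=\alpha$ and $\Lambda_b=\beta$. For every Farey cone $(u,w)$ contained in $(a,b)$, let
\[
\psi_{u+w}=\psi(\Lambda_u^{-2},\Lambda_w^{-2}),\qquad\Lambda_{u+w}=\Lambda_u\Lambda_w\,\psi_{u+w}.
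\]
By induction, $z^{-u}\Lambda_u\in1+AB\,\ZZ[[A,B]]$. Moreover, $\psi_{u+w}-1$ is $z^{-2(u+w)}$ times a series in $\ZZ[[A,B]]$ with constant term $-4$.

\begin{lem}\label{lem Lambda}
Let $u$ be a primitive vector in the cone $(a,b)$. Then $\|\Lambda_u^{-2}\|\le e^{-\omega(u)-\eps}$, and for $u\ne a,b$ we have
\[
\|\psi_u-1\|\le\tfrac14\qquad\text{and}\qquad\|\log\psi_u\|\le1024\,\eps^{-3}e^{-\omega(u)}.
\]
If $\eta\le1$, then $\ev(\Lambda_u)=\lambda(u)$.
\end{lem}

\begin{proof}
The statements hold for $a$ and $b$. Suppose that they hold for the generators of a Farey cone $(u,w)$. Since $\omega(u),\omega(w)\ge\eps$ and $\omega(u+w)\ge\sigma$, Lemma \ref{lem psi} applies to $\Lambda_u$ and $\Lambda_w$. Part (a) of that lemma gives the two bounds for $\psi_{u+w}$, as well as $\|\psi_{u+w}^{-2}\|\le(1-\eps/4)^{-2}\le e^\eps$. Hence $\|\Lambda_{u+w}^{-2}\|\le e^{-\omega(u+w)-2\eps}e^\eps$. Part (c) gives the value of $\Lambda_{u+w}$.
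\end{proof}

\begin{prop}\label{prop expansion}
Suppose that $\eta\le1$, and let $v=xa+yb$ be a nonzero lattice point with $x,y\ge0$. Then there are admissible series $f$ and $g$ such that
\[
h(v)=\ell(v)+x\ev(f)+y\ev(g),
\]
and such that the coefficient of $AB$ in $xf+yg$ is $-4\min(x,y)$.
\end{prop}

\begin{proof}
For a Farey cone $\Gamma=(u,w)$ contained in $(a,b)$, let $\Phi_\Gamma\colon\ZZ^2\to\QQ[[A,B]]$ be the additive map with
\[
\Phi_\Gamma(u)=\log(z^{-u}\Lambda_u),\qquad\Phi_\Gamma(w)=\log(z^{-w}\Lambda_w).
\]
Thus $\Phi_{(a,b)}=0$. If $\Gamma'$ is the child of $\Gamma$ with generators $u$ and $u+w$, then $\Phi_{\Gamma'}-\Phi_\Gamma$ vanishes at $u$ and equals $\log\psi_{u+w}$ at $u+w$. Therefore
\begin{equation}\label{eq step}
\Phi_{\Gamma'}-\Phi_\Gamma=\pm\det(u,\cdot)\,\log\psi_{u+w}.
\end{equation}

Choose $\Gamma$ so that $v$ is a multiple of one of its generators, and put $f=\Phi_\Gamma(a)$ and $g=\Phi_\Gamma(b)$. By Lemma \ref{lem Lambda},
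\[
x\ev(f)+y\ev(g)=\ev(\Phi_\Gamma(v))=h(v)-\ell(v).
\]

The map $\Phi_\Gamma$ is the sum of the increments \eqref{eq step} along the path from $(a,b)$ to $\Gamma$. So $f$ and $g$ are logarithms of elements of $1+AB\,\ZZ[[A,B]]$. The vectors $u+w=ia+kb$ on this path are distinct and have $i,k\ge1$. For each of them, $|\det(u,a)|$ and $|\det(u,b)|$ are at most $ik$. Hence
\[
\|f\|,\|g\|\le1024\,\eps^{-3}\sum_{i,k\ge1}ik\,e^{-\eps i-\sigma k}\le2048\,\eps^{-5}e^{-\sigma}<1 ,
\]
and $f,g$ are admissible.

Only the first step of the path can contribute to the coefficient of $AB$. Suppose that this step leads to the cone $(a,a+b)$. Then $x\ge y$ and $v=(x-y)a+y(a+b)$, so the first increment takes the value $y\log\psi_{a+b}$ at $v$. Its coefficient of $AB$ is $-4y$. The other child is treated in the same way. If the path is empty, then $f=g=0$ and $\min(x,y)=0$.
\end{proof}

\subsection{A theorem on five points of equal norm}
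Two children of a Farey cone share only a ray, and the angles of the cones tend to zero along every infinite path in the tree. So any set of lattice points in the sector $0\le p\le q$ that does not lie on a single ray is contained in a smallest Farey cone.

\begin{thm}\label{thm five}
There is an absolute constant $C$ with the following property. Let $L\ge3$, and suppose that $(a,b)$ is the smallest Farey cone containing five given distinct lattice points of norm $L$. Then $h_b\le C\log L$. Moreover, either $h_b\le C$, or there is a primitive vector $u$ with
\begin{equation}\label{eq short}
h(u)\le S\quad\text{and}\quad|\det(a,u)|\le S,\qquad\text{where }S=\frac{C\sigma^9\log L}{h_b}.
\end{equation}
\end{thm}

\begin{proof}
Let $\eta_0$ be the constant of Theorem \ref{thm logs} for $r=8$. We have $\sigma\ll1+\log h_b$, so $\eta>\eta_0$ implies that $h_b$ is bounded. We may therefore assume that $\eta\le\eta_0\le1/2$.

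Write the points as $v_i=x_ia+y_ib$, where $0\le x_i,y_i\ll L$. Neither child of $(a,b)$ contains all five points, but one of the children contains at least three. We may thus number the points so that $x_i\ge y_i$ for $i=1,2,3$ and $x_4<y_4$, or so that the same holds with $x$ and $y$ interchanged. The two cases are alike, and we treat the first. By Proposition \ref{prop norm}, the points $v_1,v_2,v_3$ are not collinear. Proposition \ref{prop expansion} gives admissible series $f_i,g_i$ with
\begin{equation}\label{eq L}
L=\ell(v_i)+x_i\ev(f_i)+y_i\ev(g_i).
\end{equation}

We first bound $h_b$. This step is a form of the argument of \cite{DLN}. Let $\delta_1=\det(v_2,v_3)$, $\delta_2=\det(v_3,v_1)$ and $\delta_3=\det(v_1,v_2)$. Then $\sum\delta_iv_i=0$, and $\sum\delta_i$ is a nonzero integer because the points are not collinear. An admissible series has degree at most $-2h_b$, so its value is at most $e^{-h_b}$ in absolute value by Lemma \ref{lem estimates}(b). Multiplying \eqref{eq L} by $\delta_i$ and summing gives
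\[
1\le\Big|L\sum_{i=1}^3\delta_i\Big|\ll L^3e^{-h_b}.
\]
Hence $h_b\ll\log L$.

Next we use the fourth point. The $3\times3$ minors of the matrix with rows $(x_i,y_i,1)$, $1\le i\le4$, give integers $d_i$ with
\[
\sum_{i=1}^4d_i=0,\qquad\sum_{i=1}^4d_iv_i=0,\qquad|d_i|\ll L^2,\qquad d_4\ne0 .
\]
Multiplying \eqref{eq L} by $d_i$ and summing eliminates both $L$ and $\ell$. We are left with
\[
\sum_{i=1}^4\big(d_ix_i\ev(f_i)+d_iy_i\ev(g_i)\big)=0 .
\]
This is a linear relation between the values of eight admissible series, with integer coefficients $O(L^3)$. The same combination of their coefficients of $AB$ equals
\[
-4\sum_{i=1}^4d_i\min(x_i,y_i)=-4\sum_{i=1}^4d_iy_i-4d_4(x_4-y_4)=4d_4(y_4-x_4)\ne0 .
\]
So Theorem \ref{thm logs} applies with $r=8$ and with $R$ a sufficiently large absolute multiple of $\log L$. It yields \eqref{eq short}.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sect proof}

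We deduce Theorem \ref{mainthm} from a bound for all lattice points of a given norm, primitive or not.

\subsection{A preparatory lemma}
The cone $(a,b)$ now varies, and $h_a,h_b,\sigma$ vary with it. Let $C$ be the constant of Theorem \ref{thm five}.

\begin{lem}\label{lem count}
For $L\ge3$, there are $O((\log L)^{4/3})$ Farey cones $(a,b)$ with $h_b\le C\log L$ for which some primitive vector $u$ satisfies \eqref{eq short}.
\end{lem}

\begin{proof}
Put $R=\log L$. We sort the cones into classes by the conditions
\[
H\le h_b<2H,\qquad2^j\le h_b/h_a<2^{j+1},
\]
where $H$ is a power of $2$ and $j\ge0$ is an integer. Fix a nonempty class, and put
\[
H'=2^{-j}H,\qquad S'=(j+1)^9R/H .
\]
In this class $|a|\asymp H'$, $|b|\asymp H$ and $S\asymp S'$. In particular $H'\gg1$, and $S'\gg1$ because $H\ll R$.

Given $a$, the vectors $b$ with $\det(a,b)=\pm1$ lie on two lines and are spaced $|a|$ apart. So there are $O(H/H')$ choices for $b$. Since there are $O(H'^2)$ choices for $a$, the class contains $O(HH')$ cones.

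We claim that the class also contains $O(HS'^2)$ cones. If $H'\le S'$, this follows from the previous bound. Suppose that $H'>S'$, and fix a primitive $u$ with $|u|\ll S'$. The vectors $a$ with $|\det(a,u)|\ll S'$ lie on $O(S')$ lines parallel to $u$. Each line contains $O(H'/|u|)$ lattice points of length $O(H')$. The sum of $1/|u|$ over all possible $u$ is $O(S')$. So there are $O(H'S'^2)$ choices for $a$, and the claim follows.

The number of cones in the class is therefore
\[
O\Big(\min\big(2^{-j}H^2,\ (j+1)^{18}R^2/H\big)\Big).
\]
The two expressions are equal when $H^3=2^j(j+1)^{18}R^2$, and their minimum decreases geometrically as $H$ moves away from this value through powers of $2$. So the sum over $H$ is $O(2^{-j/3}(j+1)^{12}R^{4/3})$. Summing over $j$ gives $O(R^{4/3})$.
\end{proof}

\subsection{Main result}

\begin{thm}\label{thm lattice}
For $L\ge3$, the number of $v\in\ZZ^2$ with $h(v)=L$ is $O((\log L)^{4/3})$.
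\end{thm}

\begin{proof}
The function $t$ takes the value $3$ on the six vectors $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. So $h$ is invariant under the linear group of order $12$ that permutes them. The images of the sector $0\le p\le q$ under this group cover the plane, and it suffices to count the points in this sector. These points have distinct slopes. List them as $v_1,\dots,v_n$ in order of increasing slope.

For $1\le i\le n-4$, let $\Gamma_i$ be the smallest Farey cone containing $v_i,\dots,v_{i+4}$. Suppose that $\Gamma_i=(a,b)$. Then these five points include points strictly on both sides of the ray through $a+b$. They therefore include both $v_k$ and $v_{k+1}$, where $v_k$ is the last point of the list whose slope is less than that of $a+b$. Hence a given cone equals $\Gamma_i$ for at most four values of $i$.

By Theorem \ref{thm five}, each $\Gamma_i$ is either one of the $O(1)$ cones with $h_b\le C$, or one of the cones counted in Lemma \ref{lem count}. Thus $n=O((\log L)^{4/3})$.
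\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Every reduced fraction $p/q$ with $m_{p/q}=m$ gives a lattice point $(q,p)$ of norm $L=\operatorname{arcosh}(3m/2)\le\log3m$. If $L\ge3$, we apply Theorem \ref{thm lattice}. The remaining Markov numbers $1$, $2$ and $5$ have multiplicity one.
\end{proof}

\begin{remark}
By Minkowski's theorem, a vector satisfying \eqref{eq short} always exists when $S^2$ exceeds a suitable multiple of $h_a$. So Theorem \ref{thm five} places no restriction on the cones with $h_b$ below a small multiple of $(\log L)^{2/3}$. The number of these cones is of order $(\log L)^{4/3}$, and a smaller exponent would require information about them.
\end{remark}

\end{document}
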